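# The minimal penalty for likelihood-based model selection in stochastic block models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The number of blocks in a stochastic block model is often chosen by penalized likelihood, and the penalty must offset the gain from fitting too many blocks. We find the exact order of this gain. Suppose the true model has $K$ blocks and its average degree grows faster than $\log n$. We show that the log likelihood ratio for a model with $k>K$ blocks lies asymptotically between $(D-1)\log n$ and $D\log n$, where $D=(k-K)(k+3)/4$. It follows that the minimal penalty is one half of the BIC penalty: with no prior bound on $K$, the penalty $\lambda\cdot\mathrm{BIC}$ is consistent for $\lambda>1/2$ and inconsistent for $\lambda<1/2$. We also show that BIC itself is strongly consistent as soon as the average degree exceeds a constant depending on the model.

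## 1. Introduction

The stochastic block model (SBM) of Holland, Laskey and Leinhardt (1983) describes a network through a hidden partition of its nodes. Fitting it requires a choice of the number of blocks. Available methods include spectral rules (Le and Levina, 2022), goodness-of-fit tests (Lei, 2016; Jin et al., 2023) and cross-validation (Chen and Lei, 2018). Penalized likelihood is the classical choice, and a penalty of BIC type has long been used in practice (Daudin, Picard and Robin, 2008).

The theory has required heavier penalties. Wang and Bickel (2017) bounded the log likelihood ratio under overfitting by $O_P(n^{3/2}\rho_n^{1/2})$, where $\rho_n$ is the edge density, and by $O_P(n)$ under a balance assumption. They obtained consistency with a penalty of order $k^2n\log n$ when $n\rho_n/\log n\to\infty$. Hu et al. (2020) used a penalty of order $n\log k$ for the profile likelihood. Cerqueira and Leonardi (2020) reached $k^3\log n$ for an integrated likelihood. They asked what the smallest penalty is, and whether consistency is possible when $\rho_n$ is of order $1/n$.

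The closest result to ours is that of Cerqueira, Leonardi and Matias (2026). They prove strong consistency of the penalized maximum likelihood estimator, with no upper bound on $k$, when $n\rho_n\to\infty$. Their penalty is of order $k^3\log n$, a factor $k$ above BIC. We know of no earlier lower bound of order $\log n$ on the penalty. For Markov chains and location mixtures the minimal order is only $\log\log n$ (van Handel, 2011; Gassiat and van Handel, 2013).

In this paper we bound the overfitted likelihood ratio from both sides and locate the minimal multiple of the BIC penalty. We then prove that BIC is strongly consistent down to bounded average degree. Section 2 states the results, Section 3 describes what remains open, and the Appendix contains the proofs.

Our upper bounds start from the method of types, as in Cerqueira, Leonardi and Matias (2026). We restrict the count to typical graphs, in the spirit of Csiszár and Shields (2000). The lower bound uses a conditional second moment method of the kind developed for planted subgraphs (Butucea and Ingster, 2013; Arias-Castro and Verzelen, 2014; Banks et al., 2016). Lemma A.1 is a cavity estimate in the style of Aizenman, Sims and Starr (2003).

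## 2. Results

### 2.1. Preliminaries

A $k$-block SBM on $n$ nodes has parameter $\theta=(\pi,H)\in\Theta_k$. Here $\pi$ is a positive probability vector and $H$ is a symmetric $k\times k$ matrix with entries in $(0,1)$. The labels $z_i$ are independent with law $\pi$. Given the labels, the edge indicators $A_{ij}$, $i<j$, are independent Bernoulli$(H_{z_iz_j})$. Let $f(z,A;\theta)$ be the joint likelihood, and put
$$g(A;\theta)=\sum_{z\in[k]^n}f(z,A;\theta),\qquad \hat g_k=\sup_{\theta\in\Theta_k}g(A;\theta),\qquad L_{K,k}=\log\frac{\hat g_k}{\hat g_K}.$$
The sequence $\hat g_k$ is nondecreasing in $k$.

The data $(Z,A)$ are generated by $\theta^*=(\pi^*,H^*)\in\Theta_K$, with $H^*=\rho_nS^*$. Both $\pi^*$ and $S^*$ are fixed. The matrix $S^*$ has positive entries and distinct rows, and the entries of $H^*$ are bounded away from $1$. Write
$$d=n\rho_n,\qquad f^*=f(Z,A;\theta^*),\qquad g^*=g(A;\theta^*),$$
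so that $f^*\le g^*\le\hat g_K$. A sequence is *negligible* if it is $O(n^{-t})$ for every $t$.

### 2.2. Underfitting

**Lemma 2.1.** *Let $K\ge2$. There are $c,d_0>0$ such that, if $d\ge d_0$, then $\hat g_{K-1}\le e^{-cnd}f^*$ outside an event of negligible probability.*

For $d\to\infty$, a bound of this order is in Cerqueira, Leonardi and Matias (2026). They also point out that a convexity claim used in earlier proofs is false. We give a short direct proof that does not use it.

### 2.3. Overfitting

For $k\ge K$ put
$$r=k-K,\qquad D=D_{K,k}=\frac{(k-K)(k+3)}4 .$$

**Theorem 2.2.** *Suppose $d/\log n\to\infty$. Fix $k\ge K$ and $x>0$.*

1. *$\mathbb P(\hat g_k\ge n^{D+x}f^*)\le n^{-x+o(1)}$.*
2. *If $k>K$, then $\mathbb P\big(L_{K,k}\ge(D-1-x)\log n\big)\to1$.*

*In particular, for $k>K$,*
$$D-1-o_P(1)\le\frac{L_{K,k}}{\log n}\le D+o_P(1).$$

Since $D-1\ge1/4$, the statistic has exact order $\log n$.

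Informally, $n^D$ counts the distinguishable ways to add $r$ blocks without visibly changing the law of the graph. Each of the $r$ new proportions and $r(r+1)/2$ new interactions has about $n^{1/2}$ distinguishable values. Each of the $rK$ new mean degrees has only about $n^{1/4}$, because larger changes would inflate the variance of the degrees. Thus
$$D=\frac r2+\frac{r(r+1)}4+\frac{rK}4. \tag{2.1}$$
For the lower bound we show that the graph contains, by chance, a set of small blocks at the threshold of detectability. Tuning them to that threshold costs a factor $n$.

The next bound is cruder, but it holds for all $k$ simultaneously and at every density.

**Proposition 2.3.** *There are a constant $C$ and a set $\mathcal T$ of graphs, with $\mathbb P(A\notin\mathcal T)$ negligible, such that for all $k\ge1$ and $y>0$,*
$$\mathbb P(A\in\mathcal T,\ \hat g_k\ge y\,g^*)\le y^{-1}(n+1)^{k(K+1)}(Cn)^{k(k+1)/4}.$$

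### 2.4. Model selection

The BIC penalty assigns sample size $n^2$ to the entries of $H$ and sample size $n$ to those of $\pi$:
$$\mathrm{pen}(k)=\frac{k(k+1)}{4}\log n^2+\frac{k-1}2\log n .$$
For $\lambda\ge0$, let $\hat K_\lambda$ maximize
$$\beta(k)=\log\hat g_k-\lambda\,\mathrm{pen}(k)$$
over $1\le k\le n$. We call $\hat K_\lambda$ *consistent* if $\mathbb P(\hat K_\lambda=K)\to1$, and *strongly consistent* if $\hat K_\lambda=K$ eventually almost surely.

**Theorem 2.4.** *Suppose $d/\log n\to\infty$.*

1. *If $\lambda>1/2$, then $\hat K_\lambda$ is consistent. If $\lambda>9/10$, it is strongly consistent.*
2. *If $\lambda<1/2$, then $\hat K_\lambda\to\infty$ in probability.*

*Proof.* (1) Lemma 2.1 excludes $k<K$ outside an event of negligible probability. For $k>K$, the inequality $\beta(k)\ge\beta(K)$ implies
$$\hat g_k\ge n^{\lambda r(k+K+2)/2}\,g^*. \tag{2.2}$$
Since $\lambda/2>1/4$, Proposition 2.3 gives a constant $k_0$ such that the probability of (2.2) holding for some $k\ge k_0$ is $O(n^{-2})$.

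For each of the finitely many remaining $k$, apply Theorem 2.2(1) with
$$x=\frac{\lambda r(k+K+2)}2-D\ge(2\lambda-1)D\ge\frac54(2\lambda-1).$$
This is positive for $\lambda>1/2$. It exceeds $1$ for $\lambda>9/10$, and then the Borel–Cantelli lemma applies.

(2) Fix $k_1\ge K$ and $k>K$. By Theorem 2.2, with probability tending to one,
$$\max_{k'\le k_1}\beta(k')\le\log\hat g_K+(D_{K,k_1}+1)\log n,\qquad \beta(k)\ge\log\hat g_K+(D_{K,k}-2)\log n-\lambda\,\mathrm{pen}(k).$$
As $k\to\infty$ we have $D_{K,k}\sim k^2/4$ and $\mathrm{pen}(k)/\log n\sim k^2/2$. So the second bound exceeds the first for a large fixed $k$. ∎

Since $D_{K,K+1}-1=K/4$, every penalty of order $o(\log n)$ prefers $K+1$ blocks to $K$ with probability tending to one. This includes AIC and all $\log\log n$ penalties.

### 2.5. Extension to sparser networks

When $d=O(\log n)$ the labels need not be exactly recoverable, and $f^*$ can be far smaller than $g^*$. A slightly weaker upper bound still holds. Put $D'=(k-K)(k+K+3)/4$.

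**Theorem 2.5.** *Fix $k>K$ and $x>0$. There is $d_0=d_0(\pi^*,S^*,k)$ such that, if $d_0\le d\le\log^2n$, then*
$$\mathbb P(\hat g_k\ge n^{D'+x}g^*)\le n^{-x+o(1)}.$$
*For $(K,k)=(1,2)$, the exponent $D'$ may be replaced by $11/8$.*

**Corollary 2.6.** *There is $d_0=d_0(\pi^*,S^*)$ such that, if $n\rho_n\ge d_0$ for all large $n$, then $\hat K_\lambda$ is consistent for $\lambda>3/5$ and strongly consistent for $\lambda\ge1$.*

*Proof.* Theorem 2.4 and its proof cover the indices $n$ with $d>\log^2n$. For the others, repeat that proof using Theorem 2.5. One $k_0$ serves for all $\lambda\ge3/5$. The quantity $x=\lambda r(k+K+2)/2-D'$ is positive when $\lambda>3/5$. At $\lambda=1$ it equals $r(k+K+1)/4$, which exceeds $1$ unless $(K,k)=(1,2)$. In that case we may take $x=5/2-11/8>1$. ∎

### 2.6. Likelihood approximations

**Corollary 2.7.** *Suppose $d/\log n\to\infty$ and $\lambda>1/2$. Let $\tilde g_k\le\hat g_k$ for all $k$, and suppose $\mathbb P(\tilde g_K\ge f^*)\to1$. Then the criterion with $\tilde g_k$ in place of $\hat g_k$ is consistent.*

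*Proof.* Lemma 2.1 and Theorem 2.2(1) compare $\hat g_k$ with $f^*$. By Theorem 2.2(1) with $k=K$, we have $g^*\le nf^*$ with probability tending to one. So Proposition 2.3 also compares $\hat g_k$ with $f^*$, at the cost of a factor $n$. The proof of Theorem 2.4(1) now applies. ∎

This covers the maximized variational likelihood and the maximized complete likelihood. It also covers the complete likelihood evaluated at estimated labels, for any algorithm that recovers the labels exactly when $k=K$.

## 3. Discussion

We have determined the order of the overfitted likelihood ratio and the minimal multiple of the BIC penalty. We have not determined the exact constant in Theorem 2.2, where the two bounds differ by $1$. We conjecture that $L_{K,k}/\log n\to D-1$ in probability.

The boundary case $\lambda=1/2$ is also open. When $d=O(\log n)$ we prove consistency only for $\lambda>3/5$, and our constant $d_0$ is not sharp. Finally, we assume that $S^*$ has positive entries, as Wang and Bickel (2017) do. The theorem of Cerqueira, Leonardi and Matias (2026) does not make this assumption.

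## Appendix A. Proofs of lemmas and theorems

Write $V_u=\{i:Z_i=u\}$ and $p_{ij}=H^*_{Z_iZ_j}$. For labelings, $|\sigma-\tau|$ is the Hamming distance. The positive constants $c,C$ depend only on the true model and, except in Proposition 2.3, on $k$. The notation $\tilde O$ hides powers of $\log n$. All estimates are uniform over the labelings and parameters considered.

### A.1. Tools

Besides the inequalities of Bernstein, Bennett and Hoeffding, we use two facts about graphs with independent edges.

**(F1)** (Finner, 1992.) If $U_i\ge0$ depends only on the edges at node $i$, then $\mathbb E\prod_iU_i\le\prod_i(\mathbb EU_i^2)^{1/2}$. With Hoeffding's lemma, this gives $\mathbb P(|\sum_i(U_i-\mathbb EU_i)|>t)\le2e^{-t^2/(nb^2)}$ when $0\le U_i\le b$.

**(F2)** (Freedman, 1975, applied to the edge exposure martingale.) Suppose that changing one edge changes $F$ by at most $b$, and that the expected number of edges is at most $N$. Then $\mathbb P(|F-\mathbb EF|>t)\le2\exp\{-t^2/(2b^2N+bt)\}$.

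For $z\in[k]^n$, let $n_a$ be the block sizes. Let $n_{ab}$ and $O_{ab}(z)$ be the numbers of unordered pairs and of edges with labels $\{a,b\}$. Put $\hat\pi(z)=\prod_a(n_a/n)^{n_a}$. Let $P_{z,O}$ be the law of the graph given labels $z$ and connectivities $O_{ab}/n_{ab}$. Maximizing each term of $g$ separately gives, for every set $\mathcal T$ of graphs,
$$\sum_{A\in\mathcal T}\hat g_k\le\sum_z\hat\pi(z)\sum_OP_{z,O}\big(O(z)=O,\ A\in\mathcal T\big). \tag{A.1}$$
Here $\sum_z\hat\pi(z)\le(n+1)^k$, and $O$ takes at most $n^{k(k+1)}$ values. For fixed $k$, negligible probabilities in (A.1) can therefore be discarded.

By Stirling's formula, the sum of $\hat\pi(z)$ over labelings with given block sizes is at most
$$C\sqrt n\prod_a(1+n_a)^{-1/2}. \tag{A.2}$$
Also $P_{z,O}(O(z)=O)=\prod_{a\le b}\mathsf b(O_{ab},n_{ab})$, where
$$\mathsf b(o,N)=\mathbb P\{\mathrm{Bin}(N,o/N)=o\}\le C\{1+\min(o,N-o)\}^{-1/2}.$$
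The Bernoulli divergence satisfies
$$\mathrm{kl}(x,p)\ge(\sqrt x-\sqrt p)^2+(\sqrt{1-x}-\sqrt{1-p})^2. \tag{A.3}$$
Hence, for $t\ge1$,
$$\sum_o\mathsf b(o,N)\le C\sqrt t \tag{A.4}$$
when $o$ ranges over an interval of length $t$, or over $\{o:N\,\mathrm{kl}(o/N,p)\le t\}$.

**Lemma A.1.** *Let $\mathcal E(\tau)=\mathcal E^-(\tau_{-i})+\mathcal R_{\tau_i}(\tau_{-i})$, where $\mathcal R$ depends only on the edges at $i$ and $\mathcal E^-$ only on the other edges. Assume $\tau_i$ has at most $k$ values. For a set $\mathcal B$ of values of $\tau_{-i}$, put*
$$F^+=\log\sum_{\tau:\,\tau_{-i}\in\mathcal B}e^{\mathcal E(\tau)},\qquad F^-=\log\sum_{\tau_{-i}\in\mathcal B}e^{\mathcal E^-(\tau_{-i})}.$$
*Let $\sigma$ be a labeling such that $\mathbb E\mathcal R_b(\sigma_{-i})$ is largest at $b=\sigma_i$. Suppose that, for some $\varrho\ge1$, all $b$ and all $\tau_{-i}\in\mathcal B$,*
$$\operatorname{Var}\mathcal R_b(\sigma_{-i})\le\varrho^2,\qquad \mathbb E\exp\{\pm(\mathcal R_b(\tau_{-i})-\mathcal R_b(\sigma_{-i}))\}\le e^\varrho .$$
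*Then $\mathbb E[F^+-\mathcal E(\sigma)]=\mathbb E[F^--\mathcal E^-(\sigma_{-i})]+O(\varrho)$.*

The expectation on the right involves neither $\sigma_i$ nor the law of the edges at $i$.

*Proof.* Let $\langle\cdot\rangle$ denote the average over $\mathcal B$ with weights proportional to $e^{\mathcal E^-}$. These weights are independent of the edges at $i$. We have $F^+-F^-=\log\sum_b\langle e^{\mathcal R_b}\rangle$.

Put $X=\mathcal R_b(\tau_{-i})-\mathcal R_b(\sigma_{-i})$. Since $e^{|\log\langle e^X\rangle|}\le\langle e^X\rangle+\langle e^{-X}\rangle$, Jensen's inequality gives $\mathbb E|\log\langle e^X\rangle|\le\varrho+\log2$. Thus $\log\langle e^{\mathcal R_b}\rangle$ is within $O(\varrho)$ of $\mathbb E\mathcal R_b(\sigma_{-i})$ in $L^1$. Taking the maximum over $b$ proves the claim. ∎

### A.2. Proofs of Lemma 2.1 and Proposition 2.3

*Proof of Lemma 2.1.* We may condition on a $Z$ with $|V_u|\ge\pi_u^*n/2$ for all $u$. Let $z\in[K-1]^n$. Each $V_u$ contains a set $U_u$ of at least $cn$ nodes on which $z$ is constant. Two of these sets, say $U_u$ and $U_{u'}$, have the same label. Choose $v$ with $S^*_{uv}\ne S^*_{u'v}$.

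Any connectivity matrix $H$ for $z$ takes the same value on $U_u\times U_v$ and on $U_{u'}\times U_v$. Hence
$$\sum_{i<j}\big(\sqrt{H_{z_iz_j}}-\sqrt{p_{ij}}\big)^2\ge cnd.$$
So the Hellinger affinity of $P_{z,O}$ and $\mathbb P(\cdot\mid Z)$ is at most $e^{-cnd}$. Since $\hat g_{K-1}\le\sum_{z,O}P_{z,O}(A)$ and $\mathbb P(Z)\ge e^{-Cn}$, we obtain
$$\mathbb E[(\hat g_{K-1}/f^*)^{1/2}\mid Z]\le e^{Cn-cnd}.$$
Markov's inequality finishes the proof. ∎

For sets $U,U'$ that are disjoint or equal, let $N$ be the number of pairs between them, $O$ the number of edges, and $\bar p$ the average of $p_{ij}$ over these pairs. Consider the condition

**(T1)** For all such $U,U'$: $\;N\,\mathrm{kl}(O/N,\bar p)\le\log\binom n{|U|}+\log\binom n{|U'|}+\log^2n$.

By Hoeffding (1963, Theorem 1) and a union bound, (T1) fails with negligible probability. Its right side is at most $3n$.

*Proof of Proposition 2.3.* Let $\mathcal T$ be the set of graphs satisfying (T1) for some $Z$. Markov's inequality bounds the probability in question by $y^{-1}\sum_{A\in\mathcal T}\hat g_k$.

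Fix $z$. The averages $\bar p$ for its pairs of blocks are determined by the table of intersections of $z$ with $Z$, which has at most $(n+1)^{kK}$ values. For each table, (A.4) bounds the sum over $O$ by $(C\sqrt n)^{k(k+1)/2}$. Now apply (A.1). ∎

### A.3. Proof of Theorem 2.2(1)

Put $\Delta_{iu}=\sum_{j\in V_u\setminus\{i\}}(A_{ij}-p_{ij})$. Let $\mathcal T(Z)$ be empty unless $\big||V_u|-n\pi_u^*\big|\le\sqrt n\log n$ for all $u$. Otherwise, let it consist of the graphs satisfying (T1) and the following two conditions.

**(T2)** $|\Delta_{iu}|\le\sqrt d\log^2n$ and $|\sum_{i\in V_v}\Delta_{iu}|\le\sqrt{nd}\log n$ for all $i,u,v$.

**(T3)** $\sum_{i,u}\Delta_{iu}^2\le\sum_{i\ne j}p_{ij}(1-p_{ij})+\sqrt n\,d\log^5n$.

For $d\ge1$, the probability that $A\notin\mathcal T(Z)$ is negligible. For (T2) this follows from Bernstein's inequality. For (T3), apply (F1) to
$$U_i=\sum_u\min(\Delta_{iu}^2,\,4d\log^4n).$$

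Say that $z$ *refines* $Z$ if $Z=h(z)$ for some map $h:[k]\to[K]$. In that case $\bar\Delta_{au}=n_a^{-1}\sum_{i:z_i=a}\Delta_{iu}$ is a function of $O(z)$.

**Lemma A.2.** *Let $d\ge1$ and let $z$ refine $Z$. Then $P_{z,O}(O(z)=O,\ A\in\mathcal T(Z))$ is negligible unless*
$$|n_a\bar\Delta_{au}|\le n^{1/4}\sqrt{n_ad}\,\log^3n\quad\text{for all }a,u.$$

*Proof.* We may assume that some graph in $\mathcal T(Z)$ has $O(z)=O$. Let $\hat p_{ij}$ be the edge probabilities under $P_{z,O}$. Under this law, $\Delta_{iu}$ has mean $\bar\Delta_{z_iu}$, which is at most $\sqrt d\log^2n$ in absolute value. By Bernstein's inequality, the truncation in $U_i$ changes expectations negligibly. So, up to a negligible error,
$$\sum_i\mathbb EU_i=\sum_{a,u}n_a\bar\Delta_{au}^2+\sum_{i\ne j}\big\{p_{ij}(1-p_{ij})+(\hat p_{ij}-p_{ij})(1-2p_{ij})-(\hat p_{ij}-p_{ij})^2\big\}.$$
By (T2), the middle terms in braces sum to $O(\sqrt{nd}\log n)$.

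For blocks $a,b$ with $n_a\le n_b$, (T1) and (A.3) give
$$n_{ab}(\hat p-p)^2\le C\max(\hat p,p)\,n_b\log^2n=\tilde O(d),$$
because all expected degrees are $\tilde O(d)$. If some $n_a\bar\Delta_{au}^2$ exceeds $\sqrt n\,d\log^6n$, then (F1) shows that (T3) has negligible probability. ∎

Now let $d/\log n\to\infty$. Add to $\mathcal T(Z)$ the condition

**(T4)** $|\Delta_{iu}|\le c_0d$ for all $i,u$,

where $c_0$ is a small constant. This too fails with negligible probability. By Markov's inequality, it suffices to show that
$$\sum_Z\sum_{A\in\mathcal T(Z)}\hat g_k=\tilde O(n^D).$$
We apply (A.1) for each $Z$.

*Step 1: labelings that do not refine $Z$.* Condition (T4) requires the degree vector $(\sum_{j\in V_u}A_{ij})_u$ to be within $(c_0+o(1))d$ of the profile $d(\pi_u^*S^*_{Z_iu})_u$. The $K$ profiles are at mutual distance at least $cd$.

Under $P_{z,O}$, nodes in the same block $a$ have the same mean degree vector up to $O(1)$. Let $h(a)$ index the profile nearest to it. If $c_0$ is small, a node with $h(z_i)\ne Z_i$ satisfies (T4) with probability at most $e^{-cd}$. By (F1),
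$$P_{z,O}(\mathcal T(Z))\le e^{-cd|h(z)-Z|}.$$
For given $z$, the sum over all $Z$ that $z$ does not refine is therefore at most $K^k\sum_{t\ge1}(nK)^te^{-cdt}$. This is negligible.

*Step 2: block sizes.* Fix $h$ and let $Z=h(z)$. Call one largest block in each $h^{-1}(u)$ *main*, and call the other $r$ blocks *minor*. There are boundedly many such choices. Main blocks have at least $cn$ nodes.

Given the minor sizes, the main sizes have $\tilde O(n^{(K-1)/2})$ possible values. By (A.2), summing $\hat\pi(z)$ therefore gives $\tilde O(n^{r/2})$.

*Step 3: pivots.* Order the minor blocks by increasing size, and put the main blocks after them. Let $a$ be minor with $n_a>\log^3n$, and let $u\in[K]$. We claim that on $\mathcal T(Z)$ some later block $b\in h^{-1}(u)$ satisfies
$$\min(O_{ab},\,n_{ab}-O_{ab})\ge cn_ad. \tag{A.5}$$

Every later block has $n_b\ge cn_a$. So (T1) gives $O_{ab}/n_{ab}\le1-c$, and it is enough to bound $O_{ab}$ from below. Let $c_1$ be a small constant.

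- If $n_a\ge c_1n$, then (T1) shows that the main block of $h^{-1}(u)$ works.
- If $n_a<c_1n$, the union of $a$ and the earlier blocks has at most $kn_a$ nodes. By (T1) and (A.3), it contains at most $C(c_1+o(1))n_ad$ edges. By (T4), the nodes of $a$ have total degree at least $cn_ad$ into $V_u$. For small $c_1$, a fixed fraction of this goes to a single later block.

This proves the claim. Call this entry $O_{ab}$ the *pivot* of $(a,u)$. If $n_a\le\log^3n$, take $b$ to be the main block of $h^{-1}(u)$. The $rK$ pivots are distinct entries, and there are boundedly many ways to choose them.

*Step 4: edge counts.* We bound $\sum_O\prod\mathsf b(O_{ab},n_{ab})$ by choosing the entries row by row, in the above order. In each minor row the pivots are chosen last.

- There are $r(r+1)/2$ entries that involve a minor block and are not pivots. By (T1) and (A.4), each contributes $C\sqrt n$.
- Given the earlier entries, Lemma A.2 confines a pivot to an interval of length $\tilde O(n^{1/4}\sqrt{n_ad})$. If $n_a>\log^3n$, it contributes $\tilde O(n^{1/4})$ by (A.5). Otherwise (T2) confines it to an interval of length $\tilde O(\sqrt n)$, and (A.4) gives the same bound.
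- Given all these, (T2) confines an entry between main blocks to an interval of length $\tilde O(\sqrt{nd})$. By (T1), its weight $\mathsf b$ is at most $C/\sqrt{nd}$. So it contributes $\tilde O(1)$.

Together with Step 2 and (2.1), the total is $\tilde O(n^D)$. ∎

### A.4. Proof of Theorem 2.2(2)

Fix $\delta>0$ and condition on a $Z$ with $|V_u|\ge\pi_u^*n/2$ for all $u$. We construct a family of $k$-block models that split $V_1$. Lemma A.6 will find a cluster of labelings whose likelihood ratio, averaged over the family, is at least $n^{-1-2\delta}$. Lemma A.5 will show that this average comes from a fraction $\tilde O(n^{-D})$ of the family.

**Constants.** We choose a small $\kappa$, then a much smaller $\epsilon$, then a large $T$. Put
$$\zeta=\epsilon^2,\qquad \ell=\log T,\qquad m=|V_1|/T,\qquad M=rm,\qquad \Gamma=M\ell,\qquad \gamma=2\sqrt{\ell/M}.$$
We take $T$ so large that $\ell^{-1/2}$ is much smaller than $\zeta$. The constants in $c$, $C$ and $O(\cdot)$ do not depend on $\kappa,\epsilon,T$. Those in $O_*(\cdot)$, $\tilde O(\cdot)$ and $o(\cdot)$ may.

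**Tilted laws.** Vectors are indexed by pairs $e=\{i,j\}$. Put $\varsigma_e=\sqrt{p_e(1-p_e)}$ and $\bar A_e=(A_e-p_e)/\varsigma_e$. For a vector $X$, let $P_X$ have edge probabilities $p_e+\varsigma_eX_e$. Its density with respect to $\mathbb P(\cdot\mid Z)$ is
$$\Lambda_X=\prod_e(1+X_e\bar A_e).$$
A *step vector* has entries $O_*(n^{-1/2})$ and is constant on pairs of cells of a partition of $[n]$ into boundedly many cells. For step vectors, $X_e\bar A_e=O_*(d^{-1/2})=o(1)$.

**Lemma A.3.** *Let $F(A)=\log\int e^{\langle Y,\bar A\rangle}d\nu(Y)$, where $\nu$ is a finite measure on step vectors. Let $X,X'$ be step vectors, and put $\Delta=X'-X$. Generate $A\sim P_X$ and $A'\sim P_{X'}$ from the same uniform variables. Outside an event of negligible probability, $F(A')-F(A)$ lies between the infimum and supremum of $\langle Y,\Delta\rangle$ over the support of $\nu$, up to an error $o(n^{3/2}\|\Delta\|_\infty+\log n)$.*

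*Proof.* By Bernstein's inequality and a union bound, we may fix an $A$ such that $\sum_{U\times U'}(A_{ij}-\mathbb EA_{ij})=o(nd)$ for all $U,U'$.

Given $A$, the variables $J_e=Y_e(\bar A'_e-\bar A_e)$ are independent. Each has constant sign and size $O_*(d^{-1/2})$. Their conditional means are
$$Y_e\Delta_e\,\frac{1-A_e}{1-\mathbb EA_e}\quad\text{if }\Delta_e\ge0,\qquad Y_e\Delta_e\,\frac{A_e}{\mathbb EA_e}\quad\text{if }\Delta_e<0.$$
Over any pair of cells, each of these fractions sums to the number of pairs plus $o(n^2)$. Hence, with $t=d^{1/4}$,
$$\log\mathbb E\big[e^{\pm t\sum_eJ_e}\mid A\big]=\pm t\langle Y,\Delta\rangle+t\cdot o(n^{3/2}\|\Delta\|_\infty).$$

Now $e^{F(A')-F(A)}$ is an average of $e^{\sum_eJ_e}$ over $Y$, with weights depending only on $A$. Apply Jensen's inequality to $x\mapsto x^{\pm t}$. Markov's inequality then shows that a further error of $t^{-1/2}\log n$ has probability at most $2n^{-\sqrt t}$. ∎

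**Planted labelings.** In this subsection a labeling $\sigma$ gives each node of $V_1$ a label in $\{0,\dots,r\}$. It gives all nodes of $V_u$, $u\ge2$, the label $r+u-1$. Labels $1,\dots,r$ are *active*. Let $I_\sigma$ be the set of active nodes, and let $N_a(\sigma)$ be the number of nodes with label $a$. Call $\sigma$ *balanced* if $|N_a-m|\le2m/\log n$ for every active $a$.

Put $\alpha_a=1$ for active labels and $\alpha_a=T^{-1/2}$ otherwise. For a symmetric matrix $\phi$ indexed by labels, define
$$X^\phi(\sigma)_{ij}=\gamma\,\alpha_{\sigma_i}\alpha_{\sigma_j}\phi_{\sigma_i\sigma_j}.$$
Suppose $|I_\sigma|,|I_\tau|\le2M$ and $\|\phi\|_\infty,\|\psi\|_\infty\le2$. Then $\sum_i\alpha_{\sigma_i}^2\le CM$, so each row of $X^\phi(\sigma)$ has squared norm at most $C\ell$. It follows that
$$\|X^\phi(\sigma)\|^2\le C\Gamma,\qquad \|X^\psi(\tau)-X^\psi(\sigma)\|^2+\big|\langle X^\psi(\tau)-X^\psi(\sigma),X^\phi(\sigma)\rangle\big|\le C\ell|\tau-\sigma|. \tag{A.6}$$

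For active $a,b$, let $\phi^0_{ab}=1$ if $a+b\le r+1$ and $\phi^0_{ab}=-1$ otherwise. Set all other entries of $\phi^0$ to zero, and write $X^0=X^{\phi^0}$. For balanced $\sigma$ we have $\|X^0(\sigma)\|^2=(2+o(1))\Gamma$.

Call $(\sigma,\phi)$ *admissible with scale $s$* if $\sigma$ is balanced, $|s-1|\le\zeta$ and $\|\phi-s\phi^0\|_\infty\le CT^{-1/2}$. Write $P_{\sigma,\phi}$ and $\Lambda_{\sigma,\phi}$ for the law and density with $X=X^\phi(\sigma)$.

For another labeling $\tau$, define $x,y,\chi$ by
$$|I_\tau\cap I_\sigma|=xM,\qquad |I_\tau|=yM,\qquad \langle X^0(\tau),X^0(\sigma)\rangle=2\chi\Gamma.$$
Let $wM$ be the number of nodes in $I_\tau\cap I_\sigma$ on which $\tau$ and $\sigma$ differ.

**Lemma A.4.** *Let $(\sigma,\phi)$ be admissible with scale $s$. There is an event $\mathcal G$, whose complement has negligible $P_{\sigma,\phi}$-probability, such that (a)–(c) hold.*

*(a) On $\mathcal G$, $\langle X^0(\sigma),\bar A\rangle=2s\Gamma+O(\Gamma/\sqrt\ell)$. Moreover, for every admissible $(\tau,\psi)$ with scale $s'$,*
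$$\log\Lambda_{\tau,\psi}=s'\langle X^0(\tau),\bar A\rangle-s'^2\Gamma+O(\Gamma/\sqrt\ell).$$

*(b) If $y\le2$ and $0\le t\le2$, then*
$$E_{\sigma,\phi}\big[e^{t\langle X^0(\tau),\bar A\rangle};\mathcal G\big]\le\exp\big\{\Gamma\big(2st\chi+t^2(y^2-x^2)+O(\ell^{-1/2})\big)\big\}.$$

*(c) On $\mathcal G$, $|\langle X^\psi(\tau)-X^\psi(\sigma),\bar A\rangle|\le C\epsilon\Gamma$ whenever $|\tau-\sigma|\le3\epsilon M$ and $\|\psi\|_\infty\le1$.*

*(d) We always have $|\chi|\le x^2$. If $|\tau-\sigma|\le3\epsilon M$, or if $\tau$ is balanced and $x\ge1-\epsilon$, then $\chi\le x^2-w/r$. At most $e^{(y-x)\Gamma+O(M)}$ labelings have given values of $x$ and $y\le2$.*

*Proof.* Put $\tilde A=\bar A-X^\phi(\sigma)$. Let $\mathcal G$ be the event that
$$\Big|\sum_{U\times U'}\tilde A_{ij}\Big|\le C\sqrt{n|U||U'|}+Cn\rho_n^{-1/2}\quad\text{for all }U,U', \tag{A.7}$$
$$\Big|\sum_{U\times U'}\tilde A_{ij}\Big|\le CM^{3/2}\quad\text{for all }U,U'\subset I_\sigma, \tag{A.8}$$
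and that (c) holds with $\tilde A$ in place of $\bar A$. Each bound follows from Bernstein's inequality and a union bound. For the last one, there are at most $e^{C\epsilon\Gamma}$ labelings, the variance is at most $C\epsilon\Gamma$ by (A.6), and it suffices to treat a basis of matrices $\psi$. Adding the mean, which is bounded by (A.6), gives (c).

(a) The first claim follows from (A.8). Let $X=X^\psi(\tau)$. Since $\bar A_e^2=1+\bar A_e(1-2p_e)/\varsigma_e$, the bound (A.7) gives $\sum_eX_e^2\bar A_e^2=\|X\|^2+o(n)$. Expanding the logarithm,
$$\log\Lambda_X=\langle X,\bar A\rangle-\tfrac12\|X\|^2+o(n).$$
The vector $X-s'X^0(\tau)$ has norm at most $C\sqrt{\Gamma/T}$. By (A.7), its inner product with $\tilde A$ is at most $CT^{-1/2}\gamma\sqrt n\,M+o(n)\le C\Gamma/\sqrt\ell$ in absolute value. This proves (a).

(b) On $\mathcal G$, the pairs inside $I_\sigma$ contribute $2s\chi\Gamma+O(\Gamma/\sqrt\ell)$ to $\langle X^0(\tau),\bar A\rangle$, by (A.8). On the remaining pairs, $X^0(\tau)$ has squared norm $2(y^2-x^2)\Gamma+o(n)$, and $X^\phi(\sigma)$ has norm at most $C\sqrt{\Gamma/T}$. Take the expectation over those pairs, using $\log\mathbb Ee^{b\tilde A_e}\le(1+o(1))b^2/2$ for $b=O_*(n^{-1/2})$.

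(d) The first bound is immediate. In either of the two stated cases, each active label occurs between $m-m/(8r)$ and $m+m/(8r)$ times on $I_\tau\cap I_\sigma$, in both labelings. Row $a$ of $\phi^0$ has exactly $r+1-a$ positive entries. So at each of the $wM$ nodes, the rows of $X^0(\tau)$ and $X^0(\sigma)$ have opposite signs in at least $m/2$ places. This lowers the inner product by at least $\gamma^2wMm/2=2w\Gamma/r$.

The count follows from $\binom{|V_1|}j\le T^je^m$. ∎

**The family.** Let $\vartheta=(q,s,B,G)$ be uniform on the following product set:

- $q\in[T^{-1},T^{-1}(1+1/\log n)]^r$, with $q_0=1-\sum_{a\ge1}q_a$;
- $s$ in a grid of mesh $\asymp n^{-2}$ on $[1-\zeta,1+\zeta]$, including the endpoints;
- $B$ a symmetric $r\times r$ matrix with $B_{11}=0$ and $\|B\|_\infty\le1/\log n$;
- $G$ an $r\times K$ matrix, with columns $G_u$, such that $\|G\|_\infty\le n^{-3/4}/\log n$.

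Put $\xi_i=(1\{\sigma_i=a\}-q_a)_{a=1}^r$ for $i\in V_1$, and $\xi_i=0$ otherwise. For $\omega=(\vartheta,\sigma)$ define
$$X_{ij}=\gamma\,\xi_i^T(s\phi^0+B)\xi_j+\xi_i^TG_{Z_j}+\xi_j^TG_{Z_i}. \tag{A.9}$$
For balanced $\sigma$, this equals $X^\phi(\sigma)$ for an admissible pair with scale $s$. Write $P_\omega,\Lambda_\omega,\mathcal G_\omega$ accordingly.

Let $\pi_q(\sigma)=\prod_{i\in V_1}q_{\sigma_i}$. For balanced $\sigma$ it equals $e^{-\Gamma+O(M)}$. Let $\Pi$ be the joint law of $\vartheta$ and $\sigma\sim\pi_q$, restricted to balanced $\sigma$ without renormalizing.

Splitting the first true block in proportions $q$, with the edge probabilities given by (A.9), defines a parameter in $\Theta_k$. Hence
$$\hat g_k\ge f^*\sup_\vartheta R_\vartheta,\qquad R_\vartheta=\sum_\sigma\pi_q(\sigma)\Lambda_{\vartheta,\sigma}. \tag{A.10}$$

**Lemma A.5.** *There are events $\mathcal T_\omega\subset\mathcal G_\omega$, and sets $\mathcal C_\vartheta$ of parameters with probability $\tilde O(n^{-D})$, such that:*

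- *$\int P_\omega(\mathcal T_\omega^c)\,d\Pi$ is negligible;*
- *$\mathcal T_\omega$ is empty unless*
$$\big|N_a(\sigma)-|V_1|q_a\big|\le\sqrt n\log n\quad\text{for all active }a; \tag{A.11}$$
- *if $\mathcal T_\omega\cap\mathcal T_{\omega'}\ne\emptyset$ and $|\sigma-\sigma'|\le\epsilon M$, then $\vartheta'\in\mathcal C_\vartheta$.*

*Proof.* Consider energies of the form
$$\mathcal E(\tau)=\langle X^\psi(\tau),\bar A\rangle-\ell\sum_{a=1}^r\eta_aN_a(\tau).$$
Let $\mathcal E_0$ have $\psi=\phi^0$ and $\eta_a=7/2$. We use $\mathcal E_0$ and the finitely many energies obtained from it by adding $\kappa$ to one coordinate of $(\psi,\eta)$. For each, put
$$F_{\mathcal E}(\sigma)=\log\sum_{|\tau-\sigma|\le2\epsilon M}e^{\mathcal E(\tau)}.$$

*Step 1: the boundary of the ball does not matter.* Let $(\sigma,\phi)$ be admissible. We claim that, outside an event of negligible $P_{\sigma,\phi}$-probability,
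$$\sum_{\epsilon M<|\tau-\sigma|\le3\epsilon M}e^{\mathcal E(\tau)}\le e^{-c\epsilon\Gamma}e^{\mathcal E(\sigma)}. \tag{A.12}$$

Write $x=1-a$ and $y=x+b$, so that $a+b+w\ge\epsilon-o(1)$. By Lemma A.4(b) and (d), the labelings with given $x,y,w$ contribute to the expected sum for $\mathcal E_0$ on $\mathcal G$ at most $\exp(\Gamma\,\cdot)$ of
$$2(x^2-w/r)+(y^2-x^2)+(y-x)-\tfrac72y+O(\zeta)=-\tfrac32-\tfrac a2-\tfrac b2-\tfrac{2w}r+O(\epsilon^2).$$
On $\mathcal G$ we have $\mathcal E_0(\sigma)=(-\tfrac32+O(\epsilon^2))\Gamma$. So Markov's inequality gives (A.12) for $\mathcal E_0$.

By Lemma A.4(c), passing to another energy changes $\mathcal E(\tau)-\mathcal E(\sigma)$ by at most $C\kappa\epsilon\Gamma$. This proves (A.12) for small $\kappa$.

*Step 2: the means determine the parameter.* Put $\mu_{\mathcal E}=E_{\sigma,\phi}F_{\mathcal E}(\sigma)$ and $\bar\mu_{\mathcal E}=E_{\sigma,\phi}\mathcal E(\sigma)$. These depend on $\sigma$ only through its counts. For two admissible pairs, let
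$$\mathrm{dist}=\Gamma\|\phi-\phi'\|_\infty+\ell\sum_{a=1}^r|N_a-N'_a|.$$
We claim that $\mu_{\mathcal E}-\bar\mu_{\mathcal E}$ differs between the two pairs by at most $C\sqrt\epsilon\,\mathrm{dist}+o(\log n)$.

For a change of $\phi$, this follows from Lemma A.3 and (A.6). Negligible events do not affect the means, because the energies are polynomially bounded.

For a change of counts, relabel one node $i\in V_1$ at a time, keeping the labeling balanced. Apply Lemma A.1 with $\mathcal B$ the ball of radius $2\epsilon M$ around $\sigma_{-i}$. By (A.12), $\mathbb EF^+=\mu_{\mathcal E}+o(1)$. We check the hypotheses of that lemma.

- The variance of $\mathcal R_b(\sigma_{-i})$ is at most $C\ell$.
- The difference $\mathcal R_b(\tau_{-i})-\mathcal R_b(\sigma_{-i})$ is a linear form in row $i$ of $\bar A$, with coefficients of squared norm at most $C\epsilon\ell$. The mean of that row has squared norm at most $C\ell$. So we may take $\varrho=C\sqrt\epsilon\,\ell$.
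- The means are
$$\ell^{-1}\mathbb E\mathcal R_b(\sigma_{-i})=\tfrac4r(\phi^0\phi^0)_{b\sigma_i}-\tfrac72\,1\{b\ne0\}+O(\kappa).$$
The entry $(\phi^0\phi^0)_{ab}$ equals $r$ for equal active labels, is at most $r-2$ for distinct active labels, and is $0$ otherwise. So the maximum is at $b=\sigma_i$.

Each relabeling thus changes $\mu_{\mathcal E}-\bar\mu_{\mathcal E}$ by $O(\sqrt\epsilon\,\ell)$, which proves the claim.

The differences $\bar\mu_{\mathcal E}-\bar\mu_{\mathcal E_0}$ are the numbers $-\kappa\ell N_a$ and $\kappa\gamma^2\alpha_a^2\alpha_b^2n_{ab}\phi_{ab}$. The factor $\gamma^2\alpha_a^2\alpha_b^2n_{ab}$ lies between $c\Gamma$ and $C\Gamma$, and it changes by at most $C\ell$ when one node is relabeled. So one of these differences changes by at least $c\kappa\,\mathrm{dist}$. If $\sqrt\epsilon$ is much smaller than $\kappa$, we conclude that
$$\max_{\mathcal E}|\mu_{\mathcal E}-\mu'_{\mathcal E}|\ge c\kappa\,\mathrm{dist}-o(\log n). \tag{A.13}$$

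*Step 3: the events.* When (A.11) holds, let $\mathcal T_\omega$ be the part of $\mathcal G_\omega$ on which, for every $\mathcal E$, both (A.12) and
$$|F_{\mathcal E}(\sigma)-\mu_{\mathcal E}|\le\sqrt n\log n$$
hold. Changing one edge changes $F_{\mathcal E}$ by $O_*(d^{-1/2})$, so (F2) shows that the last bound fails with negligible probability.

Suppose $A\in\mathcal T_\omega\cap\mathcal T_{\omega'}$ and $|\sigma-\sigma'|\le\epsilon M$. The ball of radius $2\epsilon M$ around $\sigma'$ lies between the balls of radii $\epsilon M$ and $3\epsilon M$ around $\sigma$. So (A.12) gives $|F_{\mathcal E}(\sigma)-F_{\mathcal E}(\sigma')|\le1$. By (A.13), $\mathrm{dist}=\tilde O(\sqrt n)$.

Let $\Phi_{ab}=\gamma\alpha_a\alpha_b\phi_{ab}$. With (A.11), we obtain $\|q-q'\|=\tilde O(n^{-1/2})$ and $\|\Phi-\Phi'\|_\infty=\tilde O(n^{-1})$. From (A.9), for active $a,b$ and $u\ge2$,
$$\gamma(s\phi^0+B)_{ab}=\Phi_{ab}-\Phi_{a0}-\Phi_{0b}+\Phi_{00},$$
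$$G_{a1}=\sum_{b'=0}^rq_{b'}(\Phi_{ab'}-\Phi_{0b'}),\qquad G_{au}=\Phi_{a,r+u-1}-\Phi_{0,r+u-1}.$$
Hence $q,s,B$ are determined to within $\tilde O(n^{-1/2})$, and $G$ to within $\tilde O(n^{-1})$. By (2.1), this defines a set $\mathcal C_\vartheta$ of probability $\tilde O(n^{-D})$. ∎

Define the *cluster weight* and a window by
$$W(\sigma)=\int_{|\sigma'-\sigma|\le\epsilon M}\Lambda_{\omega'}\,d\Pi(\omega'),\qquad J=[-(1+2\delta)\log n,\ -(1+\delta)\log n].$$

**Lemma A.6.** *With probability at least $1-C\sqrt\epsilon-o(1)$, there is an $\omega$ such that $A\in\mathcal T_\omega$ and $\log W(\sigma)\in J$.*

*Proof.* Put
$$\Psi=\int\Lambda_\omega\,1\{A\in\mathcal T_\omega,\ \log W(\sigma)\in J\}\,d\Pi,\qquad \varpi=\frac{\delta\log n}{4\zeta\Gamma}.$$
Note that $\varpi$ is of order $(\log n)/n$. We show that $\mathbb E\Psi$ is at least about $\varpi$ and that $\mathbb E\Psi^2$ is at most about $(\mathbb E\Psi)^2$.

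By Lemma A.4(a), (b) and (d), the contribution to $E_\omega[\int\Lambda_{\omega'}d\Pi;\mathcal G_\omega]$ from labelings $\sigma'$ with given $x$ and $\chi$ is at most
$$\sup_{s'}\exp\big\{\Gamma\big(2ss'\chi-s'^2x^2-x+O(\ell^{-1/2})\big)\big\}. \tag{A.14}$$
There are only polynomially many values of $(x,\chi)$.

*Step 1: the first moment.* Fix $\sigma,q,B,G$, and generate the graphs with laws $P_\omega$ for all $s$ from the same uniform variables.

At $s=1-\zeta$, the bracket in (A.14) is at most $s^2x^2-x+O(\ell^{-1/2})\le-\zeta/2$ throughout the ball defining $W$. So $\log W\le-\zeta\Gamma/4$ outside an event of negligible probability.

At $s=1+\zeta$, keep only $\sigma'=\sigma$ and $s'\ge1+\zeta/2$ in the integral defining $W$. For these, $2ss'-s'^2\ge1+\zeta$. So Lemma A.4(a) gives $\log W\ge\zeta\Gamma/2$ on $\mathcal G_\omega$.

Each $\log\Lambda_{\omega'}$ is a constant plus $\langle Y,\bar A\rangle$, where $Y_e=(1+o(1))X'_e$. Within the ball, $\|Y-X^0(\sigma)\|\le C\sqrt{\epsilon\Gamma}$ by (A.6). Also $\|\partial_sX-X^0(\sigma)\|\le C\sqrt{\Gamma/T}$. Apply Lemma A.3 to all pairs of grid points. Outside an event of negligible probability, an increment $\Delta s$ changes $\log W$ by
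$$2\Gamma\,\Delta s\,(1+O(\sqrt\epsilon))+o(\log n).$$

The path $s\mapsto\log W$ therefore crosses $J$, and a fraction at least $(1-C\sqrt\epsilon)\varpi$ of the grid is mapped into $J$. Hence
$$\mathbb E\Psi\ge(1-C\sqrt\epsilon)\varpi. \tag{A.15}$$

*Step 2: near pairs.* In $\mathbb E\Psi^2$, the pairs with $|\sigma-\sigma'|\le\epsilon M$ contribute at most $n^{-1-\delta}\,\mathbb E\Psi$, by the definitions of $W$ and $J$. This is $o((\mathbb E\Psi)^2)$.

*Step 3: intermediate pairs.* Suppose $|\sigma-\sigma'|>\epsilon M$ and $x\ge\epsilon$. The bracket in (A.14) equals $2\chi-x^2-x+O(\zeta)$. If $x\le1-\epsilon/8$, it is at most $x^2-x+O(\zeta)\le-c\epsilon$. Otherwise $w\ge\epsilon/2$, and Lemma A.4(d) gives the same bound. So these pairs contribute a negligible amount.

*Step 4: pairs with $x<\epsilon$.* We may assume (A.11) for both $\omega$ and $\omega'$. Put $Q=\sum_i\xi_i\xi_i'^T$. We have
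$$\mathbb E\Lambda_\omega\Lambda_{\omega'}=\prod_e(1+X_eX'_e)\le e^{\langle X,X'\rangle}.$$
Expand (A.9), using $\|\sum_i\xi_i\|,\|\sum_i\xi'_i\|\le C\sqrt n\log n$. Summed over all ordered pairs $(i,j)$, including $i=j$, the products $X_{ij}X'_{ij}$ total at most
$$C\gamma^2\|Q\|^2+o(n^{-1/2})\|Q\|+o(1).$$
The diagonal terms total at most $C\gamma^2(|I_\sigma\cap I_{\sigma'}|+M/T)+o(1)$ in absolute value. Also $|I_\sigma\cap I_{\sigma'}|\le C(\|Q\|+M/T)$. Therefore
$$\langle X,X'\rangle\le C\ell\|Q\|^2/M+C\ell/T+o(1), \tag{A.16}$$
and the right side does not involve $s$ or $s'$.

On the present range, $|Q_{ab}|\le2\epsilon M$. Under $\pi_q\otimes\pi_{q'}$, each $Q_{ab}$ is a sum of independent centered variables bounded by $1$, with total variance at most $V=2M/T$. Bennett's inequality gives
$$\mathbb P(|Q_{ab}|>t)\le2\exp\{-\tfrac t2\log(1+t/V)\}.$$
Let $\varkappa=Cr^2\ell/M$. For small $\epsilon$ and large $T$, the inequality $\varkappa t\le\frac14\log(1+t/V)$ holds at $t=2\epsilon M$. By concavity it holds on all of $[0,2\epsilon M]$. Thus
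$$\mathbb E\big[e^{\varkappa Q_{ab}^2};|Q_{ab}|\le2\epsilon M\big]\le1+4\varkappa\int_0^\infty t\,e^{-\frac t4\log(1+t/V)}dt\le1+C\varkappa V.$$
By convexity over the $r^2$ entries, the exponential of the right side of (A.16) has integral at most $1+C\ell/T$ over these pairs.

It remains to average the two window conditions over $(s,s')$. The law with density proportional to $\Lambda_\omega\Lambda_{\omega'}$ is $P_{\tilde X}$, where
$$\tilde X_e=\frac{X_e+X'_e+X_eX'_e(1-2p_e)/\varsigma_e}{1+X_eX'_e}.$$
The partial derivatives of $\tilde X_e$ in $X_e$ and $X'_e$ are $1+o(1)$. Generate these graphs for all $(s,s')$ from the same uniform variables.

Since $|\chi|\le\epsilon^2$, Lemma A.3 applies as in Step 1. Outside an event of negligible probability, any increment $(\Delta s,\Delta s')$ changes $(\log W(\sigma),\log W(\sigma'))$ by
$$2\Gamma(\Delta s,\Delta s')+O\big(\sqrt\epsilon\,\Gamma\max(|\Delta s|,|\Delta s'|)\big)+o(\log n).$$
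So the grid points mapped into $J\times J$ lie in a square of side $(1+C\sqrt\epsilon)\delta\log n/(2\Gamma)$. They form a fraction at most $(1+C\sqrt\epsilon)\varpi^2$ of the grid.

Combining this with (A.16), the pairs with $x<\epsilon$ contribute at most $(1+C\sqrt\epsilon)\varpi^2$. Together with (A.15) and Steps 2 and 3, this gives
$$\mathbb P(\Psi>0)\ge\frac{(\mathbb E\Psi)^2}{\mathbb E\Psi^2}\ge1-C\sqrt\epsilon-o(1).\qquad∎$$

*Completion of the proof.* The variable $\int\Lambda_{\omega'}1\{A\notin\mathcal T_{\omega'}\}\,d\Pi$ has negligible mean. So it is at most $n^{-2-2\delta}$ with probability tending to one. For the $\omega$ given by Lemma A.6, Lemma A.5 then yields
$$n^{-1-2\delta}\le W(\sigma)\le n^{-2-2\delta}+\tilde O(n^{-D})\sup_\vartheta R_\vartheta .$$
By Theorem 2.2(1) with $k=K$, we have $\hat g_K\le n^\delta f^*$ with probability tending to one. With (A.10), this gives
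$$\liminf_n\mathbb P\big(L_{K,k}\ge(D-1-4\delta)\log n\big)\ge1-C\sqrt\epsilon .$$
Since $\epsilon$ and $\delta$ are arbitrarily small, the proof is complete. ∎

### A.5. Proof of Theorem 2.5

We use free energies, as in Lemma A.5, to determine the parameters of the main blocks. Choose $\kappa$ small, then $\epsilon$ much smaller, then $d_0$ large. In this subsection $\sigma,\tau\in[K]^n$.

Write $\mathsf M\approx\mathsf M'$ if $|\sum_{U\times U'}(\mathsf M_{ij}-\mathsf M'_{ij})|\le Cn\sqrt d$ for all $U,U'$. Call a matrix *$\sigma$-regular* if it is $\approx(H^*_{\sigma_i\sigma_j})$ and $|n_u(\sigma)-n\pi^*_u|\le Cn/\sqrt d$ for all $u$. The constant $C$ is enlarged finitely many times below. A graph with independent edges and at most $Cnd$ expected edges satisfies $A\approx\mathbb EA$, outside an event of probability $e^{-n}$.

Consider the energies
$$\mathcal E(\tau)=d^{-1/2}\Big\{\sum_{i<j}\big(A_{ij}\psi_{\tau_i\tau_j}-\rho_nS^*_{\tau_i\tau_j}\big)+d\sum_u\eta_un_u(\tau)\Big\}.$$
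The base energy $\mathcal E_0$ has $\psi_{uv}=\log S^*_{uv}$ and $\eta=0$. The others add $\kappa$ to one coordinate of $(\psi,\eta)$. Put $F_{\mathcal E}(\sigma)=\log\sum_{|\tau-\sigma|\le2\epsilon n}e^{\mathcal E(\tau)}$.

*Step 1: the boundary of the ball.* Since the rows of $S^*$ are distinct, for $u\ne u'$ we have
$$\sum_v\pi_v^*\Big(S^*_{uv}\log\frac{S^*_{uv}}{S^*_{u'v}}-S^*_{uv}+S^*_{u'v}\Big)\ge c. \tag{A.17}$$
If $A$ is $\sigma$-regular and $|\tau-\sigma|=yn$, it follows that
$$\mathcal E(\tau)-\mathcal E(\sigma)\le n\sqrt d\,\big(-cy+Cy^2+C\kappa y+Cd^{-1/2}\big).$$
So the labelings with $\epsilon<y\le3\epsilon$ contribute at most $e^{-n}e^{\mathcal E(\sigma)}$ in total. In particular,
$$|F_{\mathcal E}(\sigma)-F_{\mathcal E}(\sigma')|\le1\quad\text{when }|\sigma-\sigma'|\le\epsilon n. \tag{A.18}$$

*Step 2: variation of the means.* Let the graph have labels $z\in[k]^n$ and connectivities $H$. Suppose its mean matrix is $\sigma$-regular for some $\sigma=h(z)$. Fix a main block of at least $cn$ nodes in each $h^{-1}(u)$. Put $\mu_{\mathcal E}=\mathbb EF_{\mathcal E}(\sigma)$ and $\bar\mu_{\mathcal E}=\mathbb E\mathcal E(\sigma)$. As long as regularity is maintained, $\mu_{\mathcal E}-\bar\mu_{\mathcal E}$ changes by

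1. $O(\epsilon\sqrt d)$ when one node moves between main blocks;
2. $O(\epsilon tn\sqrt d)$ when the entries of $H$ are multiplied by factors $1+O(t)$, with $t$ small.

For (1), regularity shows that a node $i$ in a main block has $\sum_{j\in U}H^*_{\sigma_i\sigma_j}+O(\sqrt d)$ expected neighbors in any set $U$. Hence Lemma A.1 applies with $\varrho=C\epsilon\sqrt d$, and (A.17) shows that the maximum is at $b=\sigma_i$. By Step 1, $\mathbb EF^+=\mu_{\mathcal E}+o(1)$.

For (2), the derivative of $\mu_{\mathcal E}$ in the probability of edge $\{i,j\}$ is the expected change in $F_{\mathcal E}$ when that edge is added. This differs from the corresponding derivative of $\bar\mu_{\mathcal E}$ by at most
$$Cd^{-1/2}\,\mathbb E\big\langle1\{\tau_i\ne\sigma_i\text{ or }\tau_j\ne\sigma_j\}\big\rangle,$$
where $\langle\cdot\rangle$ averages over the ball with weights proportional to $e^{\mathcal E}$. By regularity, the edge probabilities at any $2\epsilon n$ nodes sum to at most $C\epsilon nd$. Summing over edges proves (2).

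*Step 3: typical graphs.* Let $\mathcal T$ consist of the graphs with maximum degree at most $\log^3n$ for which there is a $Z$ satisfying the following:

- $|n_u(Z)-n\pi_u^*|\le\sqrt n\log n$ for all $u$;
- $A$ is $Z$-regular;
- each $F_{\mathcal E}(Z)$ is within $\sqrt n\log n$ of its mean under $(Z,H^*)$.

By (F2), $\mathbb P(A\notin\mathcal T)$ is negligible. By (1), these means equal $\mu^*_{\mathcal E}+\tilde O(\sqrt n)$, with $\mu^*_{\mathcal E}$ independent of $Z$. It suffices to show that (A.1) is $\tilde O(n^{D'})$.

Discard the terms of (A.1) whose probability is at most $e^{-\log^{3/2}n}$. Fix a remaining term, with mean matrix $\mathsf M$. By (F2), some $A\in\mathcal T$ with $O(z)=O$ satisfies $A\approx\mathsf M$ and has every $F_{\mathcal E}(h(z))$, for every $h$, within $\sqrt n\log n$ of its $P_{z,O}$-mean. Let $Z$ witness that $A\in\mathcal T$. Then $\mathsf M$ is $Z$-regular.

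The rows of $\mathsf M$ in one block of $z$ agree apart from the diagonal, while the rows of $S^*$ are distinct. So no block contains more than $Cn/\sqrt d$ nodes from each of two true blocks. The majority map $h$ therefore satisfies $|h(z)-Z|\le Cn/\sqrt d$, and $\mathsf M$ is $h(z)$-regular. By (A.18),
$$\mu_{\mathcal E}=\mu^*_{\mathcal E}+\tilde O(\sqrt n)\quad\text{for every }\mathcal E. \tag{A.19}$$

*Step 4: counting.* Fix $h$ and the choice of main blocks. Fix also the minor sizes and all entries of $O$ that involve a minor block. Compare two remaining terms that agree in these data. Let $t$ be the largest of their differences in $n_a/n$ and in $O_{ab}/(nd)$, over main blocks $a,b$. By regularity, $t\le C/\sqrt d$.

We can pass from one term to the other by moving $O(tn)$ nodes between main blocks, and then multiplying the connectivities by factors $1+O(t)$. Regularity is maintained along the way. By Step 2, each $\mu_{\mathcal E}-\bar\mu_{\mathcal E}$ changes by $O(\epsilon tn\sqrt d)$.

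The differences $\bar\mu_{\mathcal E}-\bar\mu_{\mathcal E_0}$ are $\kappa\sqrt d\,n_u(h(z))$ and $\kappa d^{-1/2}$ times the edge counts of $h(z)$. One of them changes by $\kappa tn\sqrt d$. Since $\epsilon$ is much smaller than $\kappa$, (A.19) forces $t=\tilde O(n^{-1/2})$.

The main sizes and the entries between main blocks are thus confined to intervals of length $\tilde O(\sqrt n)$. By (A.2) and the bound on $\mathsf b$, they contribute $\tilde O(1)$ in total.

Each of the $r$ minor sizes contributes $C\sqrt n$. Each of the $r(r+1)/2+rK$ entries involving a minor block is at most $Cnd$, and contributes $\tilde O(\sqrt n)$. For an entry between a minor and a main block, the degree bound gives $\mathsf b(O_{ab},n_{ab})\le C(1+O_{ab})^{-1/2}$, uniformly in the main sizes. The total exponent is
$$\frac12\Big\{r+\frac{r(r+1)}2+rK\Big\}=D'.$$

*Step 5: the case $(K,k)=(1,2)$.* Here $Z$ is constant, and we use the set defined by (T1)–(T3). Let block $1$ be minor. Its size and the entry $O_{11}$ each contribute $C\sqrt n$. Lemma A.2 confines $O_{12}$ to an interval of length $\tilde O(n^{3/4})$, so it contributes $\tilde O(n^{3/8})$ by (A.4). The entry $O_{22}$ contributes $\tilde O(1)$, as in Step 4 of Section A.3. The total is $\tilde O(n^{11/8})$. ∎

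## References

Aizenman, M., Sims, R. and Starr, S. L. (2003). Extended variational principle for the Sherrington–Kirkpatrick spin-glass model. *Phys. Rev. B* **68**.

Arias-Castro, E. and Verzelen, N. (2014). Community detection in dense random networks. *Ann. Statist.* **42**.

Banks, J., Moore, C., Neeman, J. and Netrapalli, P. (2016). Information-theoretic thresholds for community detection in sparse networks. *Proc. COLT*.

Butucea, C. and Ingster, Y. I. (2013). Detection of a sparse submatrix of a high-dimensional noisy matrix. *Bernoulli* **19**.

Cerqueira, A. and Leonardi, F. (2020). Estimation of the number of communities in the stochastic block model. *IEEE Trans. Inform. Theory* **66**.

Cerqueira, A., Leonardi, F. and Matias, C. (2026). Sharp penalization for stochastic block model order estimation. arXiv:2612.10641.

Chen, K. and Lei, J. (2018). Network cross-validation for determining the number of communities in network data. *J. Amer. Statist. Assoc.* **113**.

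Csiszár, I. and Shields, P. C. (2000). The consistency of the BIC Markov order estimator. *Ann. Statist.* **28**.

Daudin, J.-J., Picard, F. and Robin, S. (2008). A mixture model for random graphs. *Stat. Comput.* **18**.

Finner, H. (1992). A generalization of Hölder's inequality and some probability inequalities. *Ann. Probab.* **20**.

Freedman, D. A. (1975). On tail probabilities for martingales. *Ann. Probab.* **3**.

Gassiat, E. and van Handel, R. (2013). Consistent order estimation and minimal penalties. *IEEE Trans. Inform. Theory* **59**.

Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* **58**.

Holland, P. W., Laskey, K. B. and Leinhardt, S. (1983). Stochastic blockmodels: first steps. *Social Networks* **5**.

Hu, J., Qin, H., Yan, T. and Zhao, Y. (2020). Corrected Bayesian information criterion for stochastic block models. *J. Amer. Statist. Assoc.* **115**.

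Jin, J., Ke, Z. T., Luo, S. and Wang, M. (2023). Optimal estimation of the number of network communities. *J. Amer. Statist. Assoc.* **118**.

Le, C. M. and Levina, E. (2022). Estimating the number of communities by spectral methods. *Electron. J. Stat.* **16**.

Lei, J. (2016). A goodness-of-fit test for stochastic block models. *Ann. Statist.* **44**.

van Handel, R. (2011). On the minimal penalty for Markov order estimation. *Probab. Theory Related Fields* **150**.

Wang, Y. X. R. and Bickel, P. J. (2017). Likelihood-based model selection for stochastic block models. *Ann. Statist.* **45**, 500–528. arXiv:1502.02069.
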